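\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\II{\mathbb{I}}
\def\th{\vartheta}
\def\OO{\widetilde O}
\def\Var{\mathop{\rm Var}\nolimits}
\def\Cov{\mathop{\rm Cov}\nolimits}

\begin{document}
\title{On Efficient Estimation of a Hidden Markov Signal\\ in Noise of Unknown Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary Markov signal depending on a finite-dimensional parameter is
observed in additive i.i.d.\ noise of arbitrary unknown distribution. We find
the exact local asymptotic minimax risk for the parameter and attain it by a
one-step correction of a method of moments estimator. The noise need not have
moments or a density. The result covers the stochastic volatility model with
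unknown symmetric innovation law. In the finite translation hidden Markov model
the estimator attains the semiparametric information bound, which answers a
question left open by Gassiat, Rousseau and Vernet.
\end{abstract}

\section{Introduction}

We consider observations $Y_1,\ldots,Y_n$ of the process
\begin{equation}
\label{model}
Y_t=X_t+\varepsilon_t,\qquad X_t=m_\th(S_t).
\end{equation}
The hidden sequence $S_t$ is a stationary Markov chain on a Polish space. Its
transition kernel $Q_\th$ and the real function $m_\th$ are known up to a
parameter $\th\in\Theta\subset\RR^p$. The errors $\varepsilon_t$ are
independent of each other and of the chain, and nothing is assumed about their
common distribution $F$. Two cases are of particular interest. In the {\it
translation hidden Markov model} (HMM) the chain is finite, and $\th$ consists
of the levels and the transition probabilities. In the {\it stochastic
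volatility model} $X_t$ is a Gaussian autoregression and $Y_t$ is the logarithm
of a squared return.

We want to know how accurately $\th$ can be estimated when $F$ is unknown. We
give a matrix $V(\th,F)$ and one estimator $\th_n^\star$ such that, for every
$\th$ and every $F$,
$$
\sqrt n\,(\th^\star_n-\th)\Longrightarrow{\cal N}\bigl(0,V(\th,F)\bigr),
$$
and we prove that this limit gives the exact minimax risk on small
neighbourhoods of $(\th,F)$ (Theorems \ref{T2} and \ref{T3}). For the
translation HMM with a regular noise density we also prove that $V^{-1}$ is the
efficient Fisher information at the point $(\th,F)$ itself (Theorem \ref{T4}).
The estimator is built in two steps. A preliminary estimator and a system of
weights are computed from about $n^\delta$ observations, $1/2<\delta<1$. The
whole sample then enters through one linear correction.

For parametric finite HMMs, local asymptotic normality and the properties of
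the MLE are classical \cite{BR96,BRR98}. With $F$ unknown the closest work is
that of Gassiat and Rousseau \cite{GR16}. They proved that the translation HMM
is identifiable, and they obtained an asymptotically normal estimator from an
identity for the characteristic function of two consecutive observations. They
did not treat efficiency. Gassiat, Rousseau and Vernet \cite{GRV18} constructed
efficient estimators for i.i.d.\ mixtures. In Section 5.2 of the arXiv version
they put forward two extensions as open: to HMMs with unrelated emission
distributions, and to the translation HMM. Moss and Rousseau \cite{MR24} settled
the first by grouping the observations into bins. That method ignores the fact
that the emissions are translates of one law, and it does not give the second.
For translation models with a general state space, identifiability and
consistency are proved in \cite{GLL20}. For autoregression observed with error
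there are estimators that use a known error density \cite{DST14}, Gaussian
quasi-likelihood estimators \cite{HRS94} and Bayesian semiparametric procedures
\cite{JM10}. We know of no earlier estimator shown to be efficient in these
models when $F$ is unknown.

Our estimator uses the identities of \cite{GR16} for blocks of all lengths, with
Hansen's optimal weights \cite{H82}. The correction is that of Le Cam
\cite{LC56}, in the form with a short learning interval used by Khasminskii and
Kutoyants \cite{KK18}. Such estimators are efficient when the moment conditions
span the efficient score \cite{CF14}, and in parametric models characteristic
functions are known to be rich enough \cite{F90}. The difficulty here is the
lower bound. The least favourable perturbation of $F$ is defined by a division
by the characteristic function of the signal, so it need not be a measure. We
show that it becomes a true score after band-limited noise is added to the data,
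an operation that cannot increase information. Bounding the risk at a nearby,
more convenient law is an idea that appears in Chamberlain \cite{Ch87}, where
that law is multinomial.

\section{Problem statement and auxiliary results}

The set $\Theta$ is bounded and open, and the signal model is defined on a
neighbourhood of its closure $\bar\Theta$. The set ${\cal F}$ of all
distributions on $\RR$ carries the weak topology. Time is extended to
$\mathbb Z$, and $\pi_\th$ is the law of $S_t$. We write $\|\cdot\|$ for the
total variation norm of a measure and for the operator norm of a matrix. A hat
over a distribution or a density denotes its Fourier transform. For
$u=(u_1,\ldots,u_k)$ of any length $k\geq1$ put
$$
\varphi_\th(u)=\Ex_\th e^{i\sum u_jX_j},\qquad
\chi(u)=\Ex_{\th,F}\,e^{i\sum u_jY_j}=\varphi_\th(u)\prod_j\hat F(u_j).
$$
When all $u_j$ are small, let
$R_\th(u)=\varphi_\th(u)/\prod_j\varphi_\th(u_j)$. The following conditions are
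imposed at all points of $\bar\Theta$. They concern the signal only. DQM means
``differentiable in quadratic mean''.

${\cal A}$. {\it There are $C>0$ and $\rho<1$, not depending on $\th$, such that
$Q_\th^j$ has norm at most $C\rho^j$ on the centred functions of $L^2(\pi_\th)$.
Also $\|Q_\th^j(s,\cdot)-\pi_\th\|\to0$ for $\pi_\th$-almost all $s$.}

${\cal B}$. {\it At $\th'=\th$ the families $\pi_{\th'}$ and
$\pi_\th({\rm d}s)Q_{\th'}(s,{\rm d}s')$ are DQM, and the map
$\th'\mapsto m_{\th'}\in L^2(\pi_\th)$ is differentiable. For each $u$ the
function $\th\mapsto\varphi_\th(u)$ is of class $C^2$.}

${\cal C}$. {\it If $\th'\neq\th$, then $R_{\th'}(u)\neq R_\th(u)$ for some $u$
with $\max|u_j|$ arbitrarily small. If $b\in\RR^p\setminus\{0\}$, then
$b^\top\nabla_\th R_\th(u)\neq0$ for some $u$ with $\max|u_j|$ arbitrarily
small.}

${\cal D}$. {\it The set $\{v\in\RR:\varphi_\th(v)\neq0\}$ is dense. For every
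$v\in\RR$ there are arbitrarily small $\omega\in\RR$ with
$\varphi_\th(v,\omega)\ne0$.}

{\it Example.} Let $X_t=S_t=\beta S_{t-1}+\sigma e_t$ with standard normal
$e_t$, and let $\bar\Theta\subset\{(\beta,\sigma):0<|\beta|<1,\ \sigma>0\}$. Then
$Q_\th^j$ has norm $|\beta|^j$ on centred functions, and ${\cal A}$, ${\cal B}$,
${\cal D}$ are immediate. We have $\ln R_\th(v,\omega)=-\gamma_1v\omega$ and
$\ln R_\th(v,0,\omega)=-\gamma_2v\omega$, where
$\gamma_j=\beta^j\sigma^2/(1-\beta^2)$. The map $\th\mapsto(\gamma_1,\gamma_2)$
is an injective immersion, so ${\cal C}$ holds. Suppose we observe returns
$e^{X_t/2}\zeta_t$, where the $\zeta_t\neq0$ are i.i.d.\ with an unknown
symmetric law and independent of $X$. The signs are independent fair coins, and
the logarithms of the squared returns satisfy \eqref{model} with arbitrary $F$.
Finite chains are treated in Section 6.

We use two standard properties of DQM families. If a law is DQM and a kernel is
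DQM in mean under that law, then the joint law is DQM and the scores add. The
law of a statistic is DQM, and its score is the conditional expectation of the
original score \cite{LY88}. In particular $(S_1,\ldots,S_k)$ has a score
$\ell^{(k)}\in L^2$, and
\begin{equation}
\label{dphi}
\nabla_\th\varphi_\th(u)=\Ex_\th\Bigl[\Bigl(\ell^{(k)}+i\sum_ju_j\nabla_\th
m_\th(S_j)\Bigr)e^{i\sum u_jX_j}\Bigr].
\end{equation}
This gradient is continuous in $u$.

The noise is eliminated by the functions
$$
G_u(\th,\chi)=\chi(u)\prod_j\varphi_\th(u_j)-\varphi_\th(u)\prod_j\chi(u_j),
$$
which vanish whenever $\chi$ corresponds to $(\th,F)$. For this $\chi$ and small
$u$,
\begin{equation}
\label{GR}
G_u(\th',\chi)=\bigl(R_\th(u)-R_{\th'}(u)\bigr)\prod_j\hat
F(u_j)\varphi_\th(u_j)\varphi_{\th'}(u_j).
\end{equation}
Enumerate the rational vectors of length at least two as
$u^{(1)},u^{(2)},\ldots$ Given $M$, let $z_t$ list the real and imaginary parts
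of $e^{i\sum u_jY_{t+j}}$ and of each $e^{iu_jY_{t+j}}$, for
$u=u^{(1)},\ldots,u^{(M)}$. Put $\kappa=\Ex_{\th,F}z_0$. The real and imaginary
parts of the corresponding $G_u$ form a function $G_M(\th,\kappa)\in\RR^{2M}$,
polynomial in $\kappa$. Define
\begin{gather*}
A_M=\partial_\kappa G_M,\qquad D_M=-\partial_\th G_M,\qquad
g_M=A_M(z_0-\kappa),\\
\Gamma_M=\sum_{t\in\mathbb Z}\Cov(z_0,z_t),\qquad \Sigma_M=A_M\Gamma_MA_M^\top .
\end{gather*}
Since $\hat F\neq0$ near the origin, \eqref{GR} and ${\cal C}$ show that $D_M$
has rank $p$ for all large $M$. We define $V=V(\th,F)$ by
\begin{equation}
\label{V}
c^\top Vc=\inf\bigl\{x^\top\Sigma_Mx:\ M\geq1,\ D_M^\top x=c\bigr\},\qquad c\in\RR^p .
\end{equation}
This is a quadratic form, because it is the form of the monotone limit
$$
V=\lim_{M\to\infty}\lim_{r\downarrow0}\bigl(D_M^\top(\Sigma_M+rI)^{-1}D_M\bigr)^{-1}.
$$
We allow $V$ to be singular. Throughout, $\xi\sim{\cal N}(0,V)$, and the loss
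$w:\RR^p\to[0,\infty)$ is bounded, continuous and even, with convex sublevel
sets.

For a square integrable function $\psi$ of finitely many $Y_j$, let $\psi_t$ be
its shift by $t$, and put $\sigma^2(\psi)=\sum_t\Cov(\psi_0,\psi_t)$.

\begin{lemma}
\label{L1}
Square integrable functions of $(Y_t,t\le0)$ and of $(Y_t,t\geq j)$ have
correlation at most $C\rho^j$ in absolute value. If $\psi$ depends on $k$
consecutive observations, then for all $l,N\geq1$
\begin{align*}
\Var\sum_{t=1}^N\psi_t&\leq(N+k+l)(k+l)(1+C_1\rho^l)\Var\psi,\\
\sigma^2(\psi)&\leq(k+l)(1+C_1\rho^l)\Var\psi .
\end{align*}
The constants do not depend on $(\th,F)$.
\end{lemma}
{\bf Proof.} For the first claim, average both functions over the noise and use
the Markov property and ${\cal A}$. Next split the sum into $k+l$ residue classes
modulo $k+l$. A class has at most $(N+k+l)/(k+l)$ terms, and two terms that are
$j$ places apart in it have correlation at most $C\rho^{jl}$. This bounds the
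variance of each class, and Minkowski's inequality gives the first estimate.
Dividing by $N\to\infty$ gives the second.

\section{Method of moments estimator}

Let $C_M$ bound the dimension of $z_t$, the length and the sum $\sum|u_j|$ of
each of $u^{(1)},\ldots,u^{(M)}$, and the norms of $G_M$ and its first two
derivatives for $\th\in\bar\Theta$ and $\max|\kappa_j|\leq1$. Choose
$M=M(n)\to\infty$ so slowly that $C_M\leq\ln n$ for large $n$. This choice does
not involve $F$. We omit the index $M$ when $M=M(n)$. Fix $\delta\in(1/2,1)$ and
put
$$
N=\lfloor n^\delta\rfloor,\qquad L=\lfloor n^{1/8}\rfloor,\qquad
\bar z_{t,l}=\frac1l\sum_{j=0}^{l-1}z_{t+j},\qquad\bar\kappa=\bar z_{0,N}.
$$
The preliminary estimator $\bar\th$ is a measurable minimizer of
$|G(\cdot,\bar\kappa)|$ over $\bar\Theta$. We also set
$$
\bar\Gamma=\frac LN\sum_{t=0}^{N-1}(\bar z_{t,L}-\bar\kappa)(\bar
z_{t,L}-\bar\kappa)^\top .
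$$
We write $\OO(a_n)$ for $O(a_n(\ln n)^K)$ with some fixed $K$, and $\OO_P$ for
the same bound in probability. An index $n$ on $\kappa,A,D,\Gamma,\Sigma$ means
evaluation at $(\th_n,F_n)$.

\begin{theorem}
\label{T1}
Let ${\cal A}$, ${\cal B}$, ${\cal C}$ hold and let
$(\th_n,F_n)\to(\th,F)\in\Theta\times{\cal F}$. Then under $\Pb_{\th_n,F_n}$
$$
|\bar\kappa-\kappa_n|+|\bar\th-\th_n|=\OO_P(n^{-\delta/2}),\qquad
\|\bar\Gamma-\Gamma_n\|=\OO_P(n^{-1/16}).
$$
\end{theorem}
{\bf Proof.} The bound for $\bar\kappa$ follows from Lemma \ref{L1}. Replacing
$\bar\kappa$ by $\kappa_n$ in $\bar\Gamma$ changes it by $\OO_P(L/\sqrt N)$. The
resulting matrix has mean $\Gamma_n+\OO(1/L)$. Each of its entries is an average
of $N$ variables bounded by $4L$ and depending on at most $L+\ln n$ consecutive
observations. By Lemma \ref{L1} its standard deviation is
$O(L^{3/2}N^{-1/2})=O(n^{-1/16})$.

Choose $M_0$ such that $D_{M_0}$ has rank $p$ at $(\th,F)$. For fixed $M_0$ we
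have $\kappa_n\to\kappa$. Taylor's formula then gives $c_0>0$ and an open ball
around $\th$ such that, for large $n$,
\begin{equation}
\label{sep}
|G_{M_0}(\th',\kappa_n)|\geq c_0|\th'-\th_n|
\end{equation}
for all $\th'$ in this ball. By \eqref{GR}, ${\cal C}$ and compactness we may
enlarge $M_0$ so that $G_{M_0}(\cdot,\kappa)$ has no zero in $\bar\Theta$ outside
the ball. With a smaller $c_0$, \eqref{sep} then holds on all of $\bar\Theta$.
Since $G(\th_n,\kappa_n)=0$,
$$
c_0|\bar\th-\th_n|\leq|G(\bar\th,\kappa_n)|\leq|G(\th_n,\bar\kappa)|+C_M|\bar\kappa-\kappa_n|
\leq2C_M|\bar\kappa-\kappa_n| .
$$
The theorem is proved.

\section{One-step estimator}

Let $\bar A,\bar D$ be the values of $A,D$ at $(\bar\th,\bar\kappa)$, and let
$\bar\Sigma=\bar A\bar\Gamma\bar A^\top$. With $r_n=1/\ln n$ put
$$
W(D,\Sigma)=\bigl(D^\top(\Sigma+r_nI)^{-1}D\bigr)^{-1}D^\top(\Sigma+r_nI)^{-1},
\qquad\bar W=W(\bar D,\bar\Sigma),
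$$
and take $\bar W=0$ if $\bar D$ has rank less than $p$. The one-step estimator is
\begin{equation}
\label{os}
\th_n^\star=\bar\th+\bar W\bigl[G(\bar\th,\bar\kappa)+\bar A(\bar
z_{0,n'}-\bar\kappa)\bigr],\qquad n'=n-\lceil\ln n\rceil .
\end{equation}

\begin{theorem}
\label{T2}
Let ${\cal A}$, ${\cal B}$, ${\cal C}$ hold, $\th\in\Theta$ and $F\in{\cal F}$.
If $|\th_n-\th|+\|F_n-F\|=O(n^{-1/2})$, then under $\Pb_{\th_n,F_n}$
\begin{equation}
\label{an}
\sqrt n\,(\th_n^\star-\th_n)\Longrightarrow{\cal N}(0,V).
\end{equation}
Moreover, with $U$ ranging over the neighbourhoods of $(\th,F)$,
\begin{equation}
\label{up}
\inf_U\limsup_{n\to\infty}\sup_{(\th',F')\in U}\Ex_{\th',F'}\,w\bigl(\sqrt
n(\th_n^\star-\th')\bigr)\leq\Ex\,w(\xi).
\end{equation}
\end{theorem}
{\bf Proof.} We first consider an arbitrary sequence $(\th_n,F_n)\to(\th,F)$. Put
$W_n=W(D_n,\Sigma_n)$ and $V_n=W_n\Sigma_nW_n^\top$.

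{\it Linearization.} The matrices $A_n$, $D_n$, $\Sigma_n$ and
$(\Sigma_n+r_nI)^{-1}$ are $\OO(1)$. The least singular value of $D_n$ stays away
from zero, because $D_n$ contains the rows of $D_{M_0}$. Hence $W_n=\OO(1)$, and
perturbations of $D_n$ and $\Sigma_n$ of size $\OO(n^{-a})$, $a>0$, change $W_n$
by $\OO(n^{-a})$. Theorem \ref{T1} now gives
$\bar W\bar A-W_nA_n=\OO_P(n^{-1/16})$. Expanding $G(\th_n,\kappa_n)=0$ around
$(\bar\th,\bar\kappa)$, we get
$$
G(\bar\th,\bar\kappa)+\bar A(\kappa_n-\bar\kappa)=\bar
D(\th_n-\bar\th)+\OO_P(n^{-\delta}).
$$
We have $\bar W\bar D=I$ with probability tending to one, and
$\bar z_{0,n'}-\kappa_n=\OO_P(n^{-1/2})$. Since $\delta>1/2$,
$$
\sqrt n\,(\th_n^\star-\th_n)=\sqrt n\,W_nA_n(\bar z_{0,n'}-\kappa_n)+o_P(1).
$$

{\it Normality.} The summands $W_nA_n(z_t-\kappa_n)$ are bounded by $\OO(1)$.
Split their sum into alternating blocks of lengths $\lfloor n^{1/4}\rfloor$ and
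$L$. By Lemma \ref{L1} the short blocks and the last incomplete block contribute
a variance $\OO(n^{7/8})$. Replacing the long blocks by independent copies
changes the characteristic function by $O(n\rho^{L-\ln n})$. Each long block is
bounded by $\OO(n^{1/4})$ and has covariance
$\lfloor n^{1/4}\rfloor V_n+\OO(1)$. By Lindeberg's theorem,
$\sqrt n(\th_n^\star-\th_n)\Rightarrow{\cal N}(0,V')$ along any subsequence on
which $V_n\to V'$.

{\it The covariance.} By the Gauss--Markov theorem
$$
c^\top V_nc\leq\min\{x^\top(\Sigma_n+r_nI)x:\ D_n^\top x=c\}.
$$
Fix $M_1\geq M_0$ and $x$ with $D_{M_1}^\top x=c$ at $(\th,F)$. The matrices
$D_{M_1}$ and $\Sigma_{M_1}$ are continuous in $(\th,F)$. For $\Sigma_{M_1}$ this
holds because each covariance is a polynomial in values of $\chi$, and the series
converges uniformly by Lemma \ref{L1}. As $D_{M_1}$ has rank $p$, there are
$x_n\to x$ satisfying the constraint at $(\th_n,F_n)$. Pad them with zeros and
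use them in the minimum. Taking the infimum over $M_1$ and $x$ gives
\begin{equation}
\label{usc}
\limsup_{n\to\infty}c^\top V_nc\leq c^\top Vc\qquad\mbox{for all }c.
\end{equation}
Thus $V_n$ is bounded and every limit point satisfies $V'\leq V$. By Anderson's
lemma the upper limit of the risks along $(\th_n,F_n)$ is at most $\Ex\,w(\xi)$.
The argument applies to subsequences too, and $\Theta\times{\cal F}$ is
metrizable, so \eqref{up} follows.

For the constant sequence $(\th,F)$ we have $V_n\geq V$, by \eqref{V} with
$x=W_n^\top c$. So $V_n\to V$ in that case. Now let
$|\th_n-\th|+\|F_n-F\|=O(n^{-1/2})$. Changing one transition at a time, we see
from ${\cal B}$ that the laws of $(S_1,\ldots,S_k)$ at $\th_n$ and at $\th$ are
at distance $O(kn^{-1/2})$, uniformly in $k$. Hence the values of $\chi(u)$ at
$(\th_n,F_n)$ and at $(\th,F)$ differ by at most $C(k+\sum|u_j|)n^{-1/2}$. Lags
beyond $\ln^3n$ are negligible in $\Gamma$. Therefore $A,D,\Sigma$, and with them
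$V_n$, differ by $\OO(n^{-1/2})$ from their values for the constant sequence.
This proves \eqref{an}.

\section{Lower bound}

\begin{theorem}
\label{T3}
Let ${\cal A}$--${\cal D}$ hold, $\th\in\Theta$ and $F\in{\cal F}$. For all
estimators $T_n$ and every neighbourhood $U$ of $(\th,F)$,
\begin{equation}
\label{low}
\liminf_{n\to\infty}\sup_{(\th',F')\in U}\Ex_{\th',F'}\,w\bigl(\sqrt
n(T_n-\th')\bigr)\geq\Ex\,w(\xi).
\end{equation}
If $F$ has a density, this also holds for neighbourhoods in total variation.
\end{theorem}

The proof rests on three lemmas. Call a density $f$ {\it regular} if it is
everywhere positive and absolutely continuous, with $\int f'^2/f<\infty$. Let $B$
be a $p\times q$ matrix, and let $a:\RR\to\RR^q$ satisfy $\int af=0$ and
$\int|a|^2f<\infty$. The {\it submodel} $(B,a)$ through $(\th,f)$ is
$$
h\longmapsto(\th+Bh,\,f_h),\qquad f_h\propto f\,(1+h^\top a/2)^2,\qquad h\in\RR^q .
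$$
The family $f_h$ is DQM at $h=0$ with score $a$. Since $\sqrt f$ has a square
integrable derivative, ${\cal B}$ implies that the kernel
$f_h(y-m_{\th+Bh}(s))\,{\rm d}y$ is DQM in $\pi_\th$-mean. So $(Y_1,\ldots,Y_k)$
has a score $s_k$ at $h=0$. Put
$$
\II_k=\Ex\,s_ks_k^\top,\qquad\II(B,a)=\limsup_{k\to\infty}\|\II_k\|/k .
$$

\begin{lemma}
\label{L2}
Let $f$ be regular, $\gamma>0$ and $\II(B,a)\leq\gamma$. Then for all estimators
$T_n$
$$
\lim_{H\to\infty}\liminf_{n\to\infty}\sup_{|h|\leq H/\sqrt n}\Ex_h\,w\bigl(\sqrt
n(T_n-\th-Bh)\bigr)\geq\Ex\,w(\gamma^{-1/2}B\zeta),
$$
where $\zeta$ is standard normal in $\RR^q$.
\end{lemma}
{\bf Proof.} We reveal every $k$-th hidden state and show that this adds little
information when $k$ is large. (Conditioning on both ends of a block is also the
device of \cite{P20}.) Let $\ell_t$ be the score of $(S_t,Y_t)$ given $S_{t-1}$.
These are stationary, ergodic, square integrable martingale differences. Write
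$Y_i^j=(Y_i,\ldots,Y_j)$, and put
$$
{\cal Y}=\sigma(Y_0^k),\qquad\Delta_k=\sum_{t=1}^k\ell_t,\qquad
\widetilde\Delta_k=\Ex[\Delta_k\,|\,{\cal Y},S_0,S_k].
$$
We claim that
\begin{equation}
\label{ends}
\Ex\bigl|\widetilde\Delta_k-\Ex[\Delta_k|{\cal Y}]\bigr|^2=o(k).
\end{equation}
We use the following theorem of van Handel \cite[Theorem 5.2]{vH09}. Suppose that
$\|Q^l(s,\cdot)-\pi\|\to0$ for $\pi$-almost all $s$ and that the observation
density is strictly positive. Then, for $\pi$-almost all $s$, the filters started
from $\delta_s$ and from $\pi$ merge in total variation, almost surely given
$S_0=s$. By bounded convergence,
$$
b_l:=\Ex\bigl\|\Pb(S_l\in\cdot\,|S_0,Y_0^l)-\Pb(S_l\in\cdot\,|Y_0^l)\bigr\|\longrightarrow0 .
$$
For random elements $J,J'$ and a $\sigma$-field ${\cal G}$ let
$$
\beta(J,J'|{\cal G})=\Ex\|\Pb(J\in\cdot\,|{\cal G},J')-\Pb(J\in\cdot\,|{\cal G})\|.
$$
This is symmetric in $J,J'$, being the mean distance between their conditional
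joint law and the product of its marginals. Take $k>2l$ and
$J=(S_l,\ldots,S_{k-l})$. By the Markov property
$\Pb(S_0\in\cdot\,|{\cal Y},J)=\Pb(S_0\in\cdot\,|S_l,Y_0^l)$. By symmetry this
measure is at mean distance $b_l$ from the ${\cal Y}$-measurable measure
$\Pb(S_0\in\cdot\,|Y_0^l)$. By Jensen's inequality
$\Pb(S_0\in\cdot\,|{\cal Y})$ is also within mean distance $b_l$ of the latter.
Hence $\beta(J,S_0|{\cal Y})\leq2b_l$. In the same way
$\Pb(S_k\in\cdot\,|{\cal Y},S_0,J)=\Pb(S_k\in\cdot\,|S_{k-l},Y_{k-l}^k)$ gives
$\beta(J,S_k|{\cal Y},S_0)\leq2b_l$. Thus
$$
\Ex\|\Pb(J\in\cdot\,|{\cal Y},S_0,S_k)-\Pb(J\in\cdot\,|{\cal Y})\|\leq4b_l .
$$
The sum $\Delta'=\sum_{t=l+1}^{k-l}\ell_t$ is a function of $(J,Y_0^k)$, and
$\Ex|\Delta_k-\Delta'|^2=O(l)$. Truncate a coordinate of $\Delta'/\sqrt k$ at the
level $H$. The two conditional expectations of the truncated variable differ by
at most $8H^2b_l$ in mean square. The martingale central limit theorem holds for
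$\Delta'/\sqrt k$ with convergence of second moments, so the truncation error is
small in $L^2$ for large $H$, uniformly in $k$ and $l$. Letting $k$, then $l$,
then $H$ tend to infinity proves \eqref{ends}.

The score of $Y_0^k$ differs from $\Ex[\Delta_k|{\cal Y}]$ by the conditional
expectation of the score of $(S_0,Y_0)$, which is bounded in $L^2$. So for any
$\gamma'>\gamma$ we can fix $k$ such that
$$
\II':=k^{-1}\Ex\widetilde\Delta_k\widetilde\Delta_k^\top\leq\gamma'I .
$$
Now give the statistician $S_0$ and the blocks $(Y_{(j-1)k+1}^{jk},S_{jk})$,
$j\leq\lceil n/k\rceil$. These blocks form a stationary ergodic Markov chain. Its
kernel is DQM in mean, with score
$\Ex[\Delta_k|S_0,Y_1^k,S_k]=\widetilde\Delta_k$, and the law of $S_0$ is
continuous in total variation. Such a Markov experiment is locally asymptotically
normal \cite{R72,HJL90}: Le Cam's expansion of the likelihood applies, with the
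martingale central limit theorem and the ergodic theorem. At the scale
$n^{-1/2}$ its information matrix is $\II'$. Add an independent Gaussian shift
observation with local information $\gamma'I-\II'$. The H\'ajek--Le Cam minimax
theorem \cite[Theorem 3.11.5]{VW96} bounds the risk in this larger experiment
from below by $\Ex\,w(\gamma'^{-1/2}B\zeta)$. Let $\gamma'\downarrow\gamma$. The
lemma is proved.

We next find the least favourable direction at $(\th,F)$. If $V=0$, then
\eqref{low} is trivial. Otherwise write $V=BB^\top$, where $B$ is a $p\times q$
matrix of rank $q$, and put $\varphi=\varphi_\th$,
$\dot\varphi=B^\top\nabla_\th\varphi_\th$.

\begin{lemma}
\label{L3}
Under $\Pb_{\th,F}$ there are square integrable $\RR^q$-valued functions $Z_k$ of
$Y_1^k$ with $\limsup\|\Ex Z_kZ_k^\top\|/k\leq1$, and a continuous function
$\alpha:\RR\to\mathbb C^q$ with $\alpha(0)=0$ and
$\alpha(-v)=\overline{\alpha(v)}$, such that for all $k$ and $u\in\RR^k$
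\begin{equation}
\label{star}
\lambda(u):=\Ex Z_ke^{i\sum u_jY_j}=\dot\varphi(u)\prod_j\hat
F(u_j)+\varphi(u)\sum_j\alpha(u_j)\prod_{l\neq j}\hat F(u_l).
\end{equation}
\end{lemma}
{\bf Proof.} Let ${\cal H}$ be the Hilbert space obtained from the square
integrable functions of finitely many $Y_j$, with the seminorm $\sigma$, by
factoring out the null space and completing. In ${\cal H}$ constants vanish and a
function equals its shifts. By \eqref{V},
$$
|B^\top D_M^\top x|^2\leq x^\top\Sigma_Mx=\sigma^2(x^\top g_M)
$$
for all $M$ and $x$. So $x^\top g_M\mapsto B^\top D_M^\top x$ is a well-defined
contraction on a subspace of ${\cal H}$. Extend it to the closure by continuity
and to the orthogonal complement by zero. This gives a linear map
$\Lambda:{\cal H}\to\RR^q$ with $|\Lambda\psi|\leq\sigma(\psi)$.

By Lemma \ref{L1} and the Riesz theorem, $\Lambda\psi=\Ex Z_k\psi$ for functions
$\psi$ of $Y_1^k$, with some $Z_k\in L^2$. For a unit vector $h$ take
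$\psi=h^\top Z_k$. Then $\Ex\psi^2=h^\top\Lambda\psi\leq\sigma(\psi)$, and Lemma
\ref{L1} gives $\Ex\psi^2\leq(k+l)(1+C_1\rho^l)$ for every $l$. This proves the
bound for $Z_k$.

The function $\lambda$ is continuous and $\lambda(0)=0$. By shift invariance
$\Lambda e^{ivY_j}=\lambda(v)$ for every $j$. The values of $\Lambda$ on the
coordinates of $g_M$ are prescribed, and written out they say that
\begin{align*}
&\lambda(u)\prod_j\varphi(u_j)-\varphi(u)\sum_j\lambda(u_j)\prod_{l\neq j}\chi(u_l)\\
&\qquad=\dot\varphi(u)\prod_j\chi(u_j)-\chi(u)\sum_j\dot\varphi(u_j)\prod_{l\neq j}\varphi(u_l).
\end{align*}
This holds for rational $u$, and so for all $u$ by continuity. Where
$\varphi(v)\neq0$, define $\alpha(v)$ by
$\lambda(v)=\dot\varphi(v)\hat F(v)+\varphi(v)\alpha(v)$. Substitute this and
divide by $\prod\varphi(u_j)$. We obtain \eqref{star} whenever all
$\varphi(u_j)\neq0$. For $u=(v,\omega)$ it reads
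\begin{equation}
\label{pair}
\varphi(v,\omega)\hat F(\omega)\,\alpha(v)=\lambda(v,\omega)-\dot\varphi(v,\omega)\hat
F(v)\hat F(\omega)-\varphi(v,\omega)\hat F(v)\,\alpha(\omega).
\end{equation}
For any $v_0$, condition ${\cal D}$ provides $\omega$ with
$\varphi(v_0,\omega)\varphi(\omega)\hat F(\omega)\neq0$. Then \eqref{pair}
expresses $\alpha$ near $v_0$ as a continuous function. The set
$\{\varphi\neq0\}$ is dense, so $\alpha$ extends continuously to $\RR$, and
\eqref{star} and \eqref{pair} hold everywhere. The remaining properties of
$\alpha$ are clear from its definition. The lemma is proved.

Formally, \eqref{star} says that $Z_k$ is the score for moving $\th$ along $B$
and $\hat F$ along $\alpha$. But $\alpha$ need not be the Fourier transform of a
measure. To remedy this we use the density
$$
K(x)=\frac1{2\pi}\left[\frac{\sin^2x}{x^2}+\frac{\cos^2x}{(x+\pi/2)^2}\right],
\qquad K_\eta(x)=\frac1\eta K\Bigl(\frac x\eta\Bigr).
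$$
Its Fourier transform has compact support. Also $(1+x^2)K(x)$ lies between two
positive constants, and $|K'|\leq CK$. Hence $F*K_\eta$ is a regular density for
every $F$.

\begin{lemma}
\label{L4}
For every $\eta>0$ there is a submodel $(B,a)$ through $(\th,F*K_\eta)$ with
$\II(B,a)\leq1$.
\end{lemma}
{\bf Proof.} Put $f=F*K_\eta$. Expectations below are taken under $\Pb_{\th,F}$,
and constants may depend on $\eta$. We first show that $\alpha\hat K_\eta$ is the
Fourier transform of $af$, with $\int|a|^2f<\infty$.

Cover the support of $\hat K_\eta$ by finitely many intervals, on each of which
\eqref{pair} can be solved for $\alpha(v)$ with a fixed $\omega$. Take a smooth
partition of unity subordinate to this cover. By \eqref{dphi} and the
independence of $\varepsilon_1$ and $S$, the right side of \eqref{pair} is a sum
of terms $\Ex Ze^{ivY_1}$ and $v\,\Ex Ze^{ivY_1}$ with $Z\in L^2$. The function
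$\varphi(\cdot,\omega)$ is of class $C^2$, because $\Ex X_1^2<\infty$. Therefore
each coordinate of $\alpha\hat K_\eta$ is a finite sum of terms
$$
\hat K_\eta(v)\,\phi(v)\,\Ex Ze^{ivY_1},\qquad Z\in L^2,
$$
where $\phi$ is a $C^2$ function with compact support. Such a $\phi$ is the
Fourier transform of a function bounded by $C/(1+x^2)$. This bound is preserved
by convolution with $K_\eta$, so $\hat K_\eta\phi=\hat\varrho$ with
$|\varrho(x)|\leq C/(1+x^2)$. The term above is then the Fourier transform of
$y\mapsto\Ex Z\varrho(y-Y_1)$. From
$1+(y-\varepsilon_1)^2\leq2(1+X_1^2)(1+(y-Y_1)^2)$ we get
$$
\Ex|\varrho(y-Y_1)|\leq C\,\Ex(1+X_1^2)\;\Ex\frac1{1+(y-\varepsilon_1)^2}\leq C'f(y).
$$
By the Cauchy--Schwarz inequality,
$$
\int\frac{|\Ex Z\varrho(y-Y_1)|^2}{f(y)}\,{\rm d}y\leq
C'\int\Ex|Z|^2|\varrho(y-Y_1)|\,{\rm d}y<\infty .
$$
This gives $a$. It is real and $\int af=0$, by the properties of $\alpha$.

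Let $Y_t'=Y_t+\varepsilon_t'$, where the $\varepsilon_t'$ are i.i.d.\ with density
$K_\eta$ and independent of $Y$. Then $Y'$ follows the model at $(\th,f)$. Let
$s_k$ be the score of $(Y_1',\ldots,Y_k')$ in the submodel $(B,a)$.
Differentiating its characteristic function and using \eqref{star}, we find
\begin{align*}
\Ex s_ke^{i\sum u_jY_j'}&=\dot\varphi(u)\prod_j\hat
f(u_j)+\varphi(u)\sum_j\alpha(u_j)\hat K_\eta(u_j)\prod_{l\neq j}\hat f(u_l)\\
&=\lambda(u)\prod_j\hat K_\eta(u_j)=\Ex Z_ke^{i\sum u_jY_j'} .
\end{align*}
By uniqueness of Fourier transforms, $s_k=\Ex[Z_k|Y_1',\ldots,Y_k']$. Hence
$\II_k\leq\Ex Z_kZ_k^\top$, and Lemma \ref{L3} completes the proof.

{\bf Proof of Theorem \ref{T3}.} As $\eta\to0$, the laws $F*K_\eta$ tend to $F$
weakly, and in total variation if $F$ has a density. Fix $\eta$ such that
$(\th,F*K_\eta)$ is an interior point of $U$, and take the submodel of Lemma
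\ref{L4}. For every $H$, its points with $|h|\leq H/\sqrt n$ lie in $U$ when $n$
is large. Apply Lemma \ref{L2} with $\gamma=1$ and note that
$B\zeta\sim{\cal N}(0,V)$.

\section{Translation hidden Markov model}

Now let $S_t\in\{1,\ldots,d\}$, $d\geq2$, and $X_t=m_{S_t}$. The parameter $\th$
consists of $m_2,\ldots,m_d$ and the off-diagonal entries of the transition matrix
$Q$. We suppose that on $\bar\Theta$
\begin{equation}
\label{fin}
0=m_1<m_2<\dots<m_d,\qquad Q_{jl}>0,\qquad\det Q\neq0 .
\end{equation}
The normalization $m_1=0$ is needed because a common shift of the levels can be
absorbed into $F$.

\begin{theorem}
\label{T4}
Under \eqref{fin} the conditions ${\cal A}$--${\cal D}$ hold. Let $\th\in\Theta$
and let $F$ have a regular density $f$. Then $V$ is nonsingular, and
\begin{equation}
\label{eff}
b^\top V^{-1}b=\inf_a\II(b,a),\qquad b\in\RR^p,
\end{equation}
where the infimum is over the one-dimensional submodels through $(\th,f)$.
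Moreover, for each $\gamma>1$ there is a submodel $(B,a)$ through $(\th,f)$ with
$BB^\top=V$ and $\II(B,a)\leq\gamma$.
\end{theorem}

By \eqref{eff}, $V^{-1}$ is the efficient Fisher information. By \eqref{an}, the
estimator $\th_n^\star$ is regular with limit covariance $V$, so it is
semiparametrically efficient in the usual sense. The last assertion and Lemma
\ref{L2} show that its risk cannot be improved even on neighbourhoods of radius
of order $n^{-1/2}$.

{\bf Proof.} {\it The conditions.} Conditions ${\cal A}$ and ${\cal B}$ are clear.
We have
$$
\varphi_\th(v,\omega)=\sum_{j,l}\pi_jQ_{jl}\,e^{i(vm_j+\omega m_l)},
$$
and the matrix $(\pi_jQ_{jl})$ is nonsingular. So, as $\omega$ runs over any
interval, the functions $\varphi_\th(\cdot,\omega)$ span
${\cal E}={\rm span}\{e^{ivm_1},\ldots,e^{ivm_d}\}$. The functions in ${\cal E}$
have no common zero, and $\varphi_\th$ is entire, which gives ${\cal D}$.

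The first half of ${\cal C}$ is proved in \cite{GR16}, and here is a short
argument. If $R_\th=R_{\th'}$ near the origin of $\RR^2$, then the meromorphic
function $\phi(v)=\varphi_{\th'}(v)/\varphi_\th(v)$ satisfies
$\phi\,{\cal E}={\cal E}'$. Both spaces contain $1$, so $\phi$ and $1/\phi$ are
exponential sums with nonnegative frequencies. Comparing the highest frequencies
gives $\phi=1$. Thus $\varphi_\th(v,\omega)=\varphi_{\th'}(v,\omega)$ and
$\th=\th'$.

For the second half, let $\partial$ be the derivative in a direction $b$, and
suppose that $\partial R_\th=0$ near the origin of $\RR^2$. With
$\phi(v)=\partial\varphi_\th(v)/\varphi_\th(v)$ we have
$\partial\varphi_\th(v,\omega)=\varphi_\th(v,\omega)(\phi(v)+\phi(\omega))$. Hence
$\phi\,{\cal E}\subset{\cal E}+v{\cal E}$. Applying this to $1$ and to $e^{ivm_d}$
shows that $\phi$ is affine, and $\phi(0)=0$. So
$\partial\varphi_\th(v)=cv\varphi_\th(v)$ for a constant $c$. Since $m_1=0$ is
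fixed, the terms of frequency zero give $c=0$. Therefore
$\partial\varphi_\th(v,\omega)\equiv0$, and $b=0$.

{\it The inequality $\leq$ in \eqref{eff}.} Take a submodel $(b,a)$ and a vector
$x$ with $D_M^\top x=c$. Differentiating $G_M=0$ along the submodel shows that the
mean of the fixed function $x^\top g_M$ has derivative $c^\top b$. Apply the
Cram\'er--Rao inequality to the sum of its shifts within $Y_1^k$, let
$k\to\infty$, and take the infimum over $M$ and $x$. This gives
\begin{equation}
\label{CR}
(c^\top b)^2\leq\II(b,a)\;c^\top Vc .
\end{equation}
Here $\II(b,a)$ is finite, being at most the information per step of $(S_t,Y_t)$.
The choice $c=b$ shows that $V$ is nonsingular, and $c=V^{-1}b$ gives
$b^\top V^{-1}b\leq\II(b,a)$.

{\it The function $\alpha$ is a Fourier transform.} Take $B$, $Z_k$ and $\alpha$
from Lemma \ref{L3}. Let $\bar f=\sum_j\pi_jf(\cdot-m_j)$ be the density of $Y_1$,
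and let ${\cal L}$ be the space of functions $\mu$ with
$\int|\mu|^2/\bar f<\infty$. As a function of $v$, the right side of \eqref{pair}
is the Fourier transform of an element of ${\cal L}$. Indeed, $\lambda(v,\omega)$
corresponds to $\bar f(y)\,\Ex[Z_2e^{i\omega Y_2}|Y_1=y]$. The other terms
correspond to linear combinations of $f(\cdot-m_j)$ and $f'(\cdot-m_j)$. Let
$\omega$ run over an interval on which $\hat F\neq0$. Since the functions
$\varphi(\cdot,\omega)$ span ${\cal E}$, each $e^{ivm_j}\alpha(v)$ is the Fourier
transform of an element of ${\cal L}$. Thus $\alpha=\hat\nu$ for an integrable
$\RR^q$-valued function $\nu$ with $\int\nu=0$ and
$$
[\nu]^2:=\sum_j\int\frac{|\nu(y-m_j)|^2}{\bar f(y)}\,{\rm d}y<\infty .
$$

{\it Approximation by a score.} Let $a$ be the function
$(\nu/f)\mathbf 1\{|\nu|\leq Hf\}$ minus its mean under $f$, and let $\mu=\nu-af$.
Then $a$ is bounded and $\int\mu=0$. Since $f>0$ and $[f]<\infty$, dominated
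convergence gives $[\mu]\to0$ as $H\to\infty$. Let $s_k$ be the score in the
submodel $(B,a)$ through $(\th,f)$. By \eqref{star},
\begin{equation}
\label{diff}
\Ex(Z_k-s_k)e^{i\sum u_jY_j}=\varphi(u)\sum_{t=1}^k\hat\mu(u_t)\prod_{l\neq t}\hat F(u_l).
\end{equation}
Put $p_t(j)=\Pb(S_t=j|S_{t-1},S_{t+1})$ and
$$
\tau_t=\frac{\sum_jp_t(j)\,\mu(Y_t-m_j)}{\sum_jp_t(j)\,f(Y_t-m_j)} .
$$
The denominator is the conditional density of $Y_t$ given
${\cal G}_t=\sigma(S_l,Y_l:l\neq t)$. Therefore
$$
\Ex[\tau_te^{ivY_t}|{\cal G}_t]=\hat\mu(v)\,\Ex[e^{ivX_t}|{\cal G}_t].
$$
Comparison with \eqref{diff} shows that
$Z_k-s_k=\Ex[\tau_1+\dots+\tau_k|Y_1^k]$. Taking $v=0$ gives
$\Ex[\tau_t|{\cal G}_t]=0$. For $|l-t|\geq2$ the variable $\tau_l$ is
${\cal G}_t$-measurable, so it is orthogonal to $\tau_t$. By \eqref{fin} the
probabilities $p_t(j)$ are bounded away from zero, whence
$\Ex|\tau_t|^2\leq C[\mu]^2$. Consequently
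$$
\Ex|Z_k-s_k|^2\leq3Ck[\mu]^2,\qquad\II(B,a)^{1/2}\leq1+\sqrt{3C}\,[\mu].
$$
For large $H$ this gives $\II(B,a)\leq\gamma$. Finally, for $b=Bh$ we get
$\II(b,h^\top a)\leq\gamma|h|^2=\gamma\,b^\top V^{-1}b$. Letting
$\gamma\downarrow1$ completes the proof of \eqref{eff}.

\section{Discussions}

For a general signal, the matrix $V$ can be described without reference to our
moment conditions. At a regular density $f$, let
$$
v^\circ(c;f)=\sup_{b\neq0,\,a}\frac{(c^\top b)^2}{\II(b,a)}
$$
be the classical information bound for $c^\top\th$, with $0/0=0$. The proof of
\eqref{CR} does not use the finiteness of the chain. Together with Lemma \ref{L4}
it gives
$$
c^\top V(\th,F)c\leq v^\circ(c;F*K_\eta)\leq c^\top V(\th,F*K_\eta)c .
$$
The argument leading to \eqref{usc} shows that $c^\top Vc$ is upper
semicontinuous in $F$. Hence
$c^\top V(\th,F)c=\lim_{\eta\to0}v^\circ(c;F*K_\eta)$ for every $F$.

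For finite chains, Theorem \ref{T4} shows that $v^\circ(c;f)=c^\top Vc$ at each
regular $f$, with no passage to the limit. We have not proved this for a general
signal. There, and in particular for stochastic volatility, our efficiency
statement is the minimax one of \eqref{up} and \eqref{low}, in which the
neighbourhood shrinks after $n\to\infty$, as in \cite{IH81}. By Theorem
\ref{T3}, a smaller risk at a particular $F$ could not hold uniformly on any
neighbourhood of that $F$.

The proof of Theorem \ref{T2} also shows that $\bar W\bar\Sigma\bar W^\top$ is a
consistent estimator of $V$. So, when $V$ is nonsingular, asymptotic confidence
ellipsoids are available from the learning interval. After that interval the
computation of \eqref{os} needs only the running mean of $z_t$. Our condition on
the growth of $M(n)$ is asymptotic, and the choice of frequencies for a given
sample size is not studied here.

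\end{document}
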